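\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\eps}{\epsilon}

\title{Sharp bounds for sums of dilates in $\Z_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the least density of $A+\lambda A$ among sets $A\subset\Z_p$ of density $\alpha$, for large primes $p$ and uniformly in the integer $|\lambda|\ge2$. As $\alpha\to0$ it equals
$$\alpha\cdot\min\Big\{|\lambda|+1,\ e^{(1+o(1))\sqrt{2\log(1/\alpha)}}\Big\},$$
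and for $\alpha=1/2-\eps$ with $\eps\to0$ it equals $1-\min\{|\lambda|,1/\eps\}^{-(1+o(1))/(2\eps)}$. This gives the optimal exponents in two theorems of Fiz Pontiveros and closes the gap between the bounds of Conlon and Lim.
\end{abstract}
\maketitle

\section{Introduction}

For subsets $A,B$ of an abelian group and an integer $\lambda$, write $A+B=\{a+b:a\in A,\ b\in B\}$ and $\lambda A=\{\lambda a:a\in A\}$. A basic problem in additive combinatorics asks how small the \emph{sum of dilates} $A+\lambda A$ can be. Throughout, $|\lambda|\ge2$ and logarithms are natural.

In $\Z$, intervals are essentially extremal. Bukh~\cite{Bukh} proved that $|A+\lambda A|\ge(|\lambda|+1)|A|-o(|A|)$, and Balog and Shakan~\cite{BS} reduced the error term to a constant. In $\Z_p$, the Cauchy--Davenport theorem gives $|A+\lambda A|\ge\min\{2|A|-1,p\}$, and Plagne~\cite{Plagne} improved the factor $2$ slightly for sparse sets. Fiz Pontiveros~\cite{FP} showed that the answer depends strongly on the density.

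\begin{theorem}[Fiz Pontiveros, 2013]\label{FP}
Fix $\lambda$ and $\eps>0$. There are $\delta(\lambda,\eps)>0$ and $\alpha(\lambda)>0$ such that, for all large primes $p$:
\begin{itemize}
\item[(i)] some $A\subset\Z_p$ with $|A|\ge(1/2-\eps)p$ has $|A+\lambda A|\le(1-\delta(\lambda,\eps))p$;
\item[(ii)] every $A\subset\Z_p$ with $|A|\le\alpha(\lambda)p$ has $|A+\lambda A|\ge(|\lambda|+1)|A|-o(|A|)$.
\end{itemize}
\end{theorem}

The value given in~\cite{FP} for $\delta(\lambda,\eps)$ is $\eps^{O(1/\eps)}$, and the value for $\alpha(\lambda)$ is exponentially small in a power of $|\lambda|$. That paper asks for the minimum at every density. To discuss this question, let $\ex(\lambda,\alpha)$ be any limit point, as $p\to\infty$, of
$$\min\big\{|A+\lambda A|/p\ :\ A\subset\Z_p,\ |A|\ge\alpha p\big\}.$$
Our estimates hold for every choice of limit point. Conlon and Lim~\cite{CL} take the upper limit, and study large $\lambda$.

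\begin{theorem}[Conlon--Lim, 2024]\label{CL}
There are $c,C>0$ such that, for $0<\alpha<1/2$,
$$e^{c\log^{1/7}(1/\alpha)}\alpha\ \le\ \limsup_{\lambda\to\infty}\ex(\lambda,\alpha)\ \le\ e^{C\sqrt{\log(1/\alpha)}}\alpha .$$
Moreover the middle term is less than $1$.
\end{theorem}

Their lower bound uses the Bogolyubov--Ruzsa lemma, and they observe that the conjectured optimal form of that lemma would raise $1/7$ to $1/2$. The recent advances~\cite{Fei,HKL} stop short of that form.

We find the asymptotics at both ends of the range of densities, for all $\lambda$ at once. Our first result is the sharp form of Theorem~\ref{FP}(i).

\begin{theorem}\label{large}
As $\eps\to0$, uniformly in $|\lambda|\ge2$,
$$1-\ex(\lambda,1/2-\eps)=\min\{|\lambda|,1/\eps\}^{-(1+o(1))/(2\eps)}.$$
\end{theorem}

For small densities we obtain the exponent $1/2$ in Theorem~\ref{CL} unconditionally, together with the correct constant and the transition to the behaviour in $\Z$.

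\begin{theorem}\label{small}
For every $\eta>0$ there is $\alpha_0>0$ such that, for all $0<\alpha\le\alpha_0$ and all $|\lambda|\ge2$,
$$\min\Big\{|\lambda|+1,\,e^{(1-\eta)\sqrt{2\log(1/\alpha)}}\Big\}\le\frac{\ex(\lambda,\alpha)}{\alpha}\le\min\Big\{|\lambda|+1,\,e^{(1+\eta)\sqrt{2\log(1/\alpha)}}\Big\}.$$
\end{theorem}

\begin{corollary}\label{threshold}
The supremum of the admissible values of $\alpha(\lambda)$ in Theorem~\ref{FP}(ii) is $\exp\big(-(\frac12+o(1))\log^2|\lambda|\big)$ as $|\lambda|\to\infty$.
\end{corollary}

Neither proof uses the Bogolyubov--Ruzsa lemma. We move the problem to a torus and follow the entropy of a random point as it is multiplied by a sequence of integers. The sequence is chosen adaptively, to avoid the subgroups that appear when $\lambda$ is composite.

\section{The continuous setting}

Let $\T=\mathbb R/\Z$, let $\|\cdot\|$ be the distance to $0$ in $\T$, and let $\mu$ denote Haar probability measure. The next lemma is a limit argument in the spirit of Szegedy~\cite{Sz}.

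\begin{lemma}\label{transfer}
Let $0<\zeta<\alpha<1$.
\begin{itemize}
\item[(i)] If $A\subset\T$ is a finite union of intervals with $\mu(A)>\alpha$, then $\ex(\lambda,\alpha)\le\mu(A+\lambda A)$.
\item[(ii)] For some $d$ there is a compact $A\subset\T^d$ with $\mu(A)=\alpha-\zeta$ and $\mu(A+\lambda A)\le\ex(\lambda,\alpha)+\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $\{a\in\Z_p:a/p\in A\}$.

For (ii), put $\beta=\ex(\lambda,\alpha)$. Take sets $A_p$ of density at least $\alpha$, along a sequence of primes, such that $S_p=\Z_p\setminus(A_p+\lambda A_p)$ has density tending to $1-\beta$. Fix a non-principal ultrafilter on this sequence. The ultraproduct of the fields $\Z_p$ is a vector space over $\mathbb Q$. For $\xi=(\xi_p)$ in it, set $a(\xi)=\lim\widehat{1_{A_p}}(\xi_p)$ and $s(\xi)=\lim\widehat{1_{S_p}}(\xi_p)$. By Parseval's identity $a$ and $s$ are square-summable, so they are supported on a countable subspace $V$. Let $\mathcal G$ be its compact dual group.

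Both $a$ and $1_{\{0\}}-a$ are positive definite. By Bochner's theorem, $a=\widehat f$ for some $f:\mathcal G\to[0,1]$ with $\int f\ge\alpha$. Likewise $s=\widehat{f'}$ for some $f':\mathcal G\to[0,1]$ with $\int f'=1-\beta$. For each $p$ we have
$$\sum_\xi\widehat{1_{S_p}}(\xi)\,\widehat{1_{A_p}}(-\xi)\,\widehat{1_{A_p}}(-\lambda\xi)=0 .$$
By Parseval and Cauchy--Schwarz, the terms outside the $j$ largest coefficients of $1_{S_p}$ contribute at most $j^{-1/2}$. The identity therefore passes to the limit, giving $\iint f(x)f(y)f'(x+\lambda y)=0$.

Let $u,v$ be independent and uniform on a small neighbourhood of $0$, and define
$$E=\{x:\PP(f(x+u)>0)>2/3\},\qquad F=\{z:\PP(f'(z+u+\lambda v)>0)>2/3\}.$$
The set $E$ is open. Since translation is continuous in $L^1$, we may arrange that $\mu(E)>\alpha-\zeta$ and $\mu(F)>1-\beta-\zeta$. If $x,y\in E$ and $x+\lambda y\in F$, then $f(x+u)f(y+v)f'(x+u+\lambda(y+v))>0$ with positive probability, which is impossible. Hence $\mu(E+\lambda E)\le\beta+\zeta$.

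Choose a compact $B\subset E$ with $\mu(B)>\alpha-\zeta$. By compactness, $B+V_0^\perp\subset E$ for some subgroup $V_0\cong\Z^d$ of $V$. A suitable compact subset of the image of $B$ in $\mathcal G/V_0^\perp\cong\T^d$ has the required properties.
\end{proof}

Both of our constructions use the following observation.
\begin{itemize}
\item[(A)] If $x$ is uniform on $\T$ then, given $\lambda x$, the probability that $x$ lies in a given arc is within $1/|\lambda|$ of the length of that arc.
\end{itemize}

We now set up the entropy notation. For probability measures $U,V$ on a finite abelian group, $H(U)$ is the Shannon entropy, and $U\pm V$ is the law of the sum or difference of samples. The samples are independent unless a coupling is specified. We write $u_S$ for the uniform measure on $S$ and $h(t)=-t\log t-(1-t)\log(1-t)$. We use the standard inequalities (see~\cite{GMT})
\begin{gather}
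H(U+V)\ge\max\{H(U),H(V)\},\label{max}\\
H(U+V+W)-H(U+V)\le H(U+W)-H(U),\label{KV}
\end{gather}
and the triangle inequality for the Ruzsa distance $d(U,V)=H(U-V)-\frac12H(U)-\frac12H(V)$.

Let $G=\T^d$, and let $G[n]$ be the kernel of multiplication by $n\ne0$. For a random variable $X$ in $G$ with bounded density $f$, put
$$D(X)=\int f\log f,\qquad \Delta_n(X)=D(X)-D(nX).$$
If $X$ takes values in $B$ then $D(X)\ge\log(1/\mu(B))$, with equality when $X$ is uniform on $B$. Given $nX$, the variable $X$ lies in a coset of $G[n]$. Translating its conditional law to $G[n]$ gives a random measure $U$, which we call the \emph{$n$-fibre} of $X$. The choice of translate will never matter. The chain rule gives $\Delta_n(X)=\log|G[n]|-\E H(U)$. We record four elementary facts.

\begin{itemize}
\item[(F1)] $\Delta_n(X)$ is the relative entropy of $X$ with respect to $X+u_{G[n]}$, so it vanishes for $G[n]$-invariant laws. Both $D$ and $\Delta_n$ are non-negative, convex and translation invariant. Hence neither increases when an independent variable is added.
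\item[(F2)] $\Delta_{mn}(X)=\Delta_m(X)+\Delta_n(mX)$. Also $D(NX)\to0$ as $|N|\to\infty$, since the density of $NX$ tends to $1$ in $L^2$.
\item[(F3)] If $m\mid n$ and $U$ is the $n$-fibre of $X$, then $\Delta_m(X)=\E[H(U+u_{G[m]})-H(U)]$.
\item[(F4)] A subgroup of index $j$ in $G[n]$ contains $G[m]$ for some divisor $m\ge|n|/j$ of $n$. (Take $m=|n|/e$, where $e$ is the exponent of the quotient.)
\end{itemize}

The next lemma says that sums of variables with large $n$-fibres are almost invariant under some $G[q]$. Call a random integer a \emph{$(\varrho,Q)$-multiplier} if it equals $1$ with probability $1-\varrho$ and is otherwise drawn uniformly from $\{1,\dots,Q\}$.

\begin{lemma}\label{mix}
There is an absolute constant $c>0$ with the following property. Let $|n|\ge\Lambda\ge2$, $Q\ge3\Lambda$ and $0<\eta,\varrho\le1/2$. Let $W,Y_1,\dots,Y_k,\nu_1,\dots,\nu_k$ be independent, where the $\nu_i$ are $(\varrho,Q)$-multipliers and $\Delta_n(Y_i)\le(1-\eta)\log\Lambda$. Then for some prime $q$,
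$$\Delta_q\Big(W+\sum_i\nu_iY_i\Big)\le2\exp\Big(-\frac{c\,\eta^3\varrho k}{\log^3\Lambda}\Big)\Delta_q(W).$$
\end{lemma}

\begin{proof}
By (F2) we may replace $n$ by its least divisor that is at least $\Lambda$. Then $n$ has at most $\omega=3\log\Lambda$ prime factors. Put $\Gamma=G[n]$ and $\gamma=c_1\eta^2/\omega$, where $c_1$ is a small absolute constant. For a prime $q\mid n$, call a measure $U$ on $\Gamma$ \emph{$q$-good} if
\begin{equation}\label{def}
\log|\Gamma|-H(U)\le(1-\eta/2)\log\Lambda
\end{equation}
and $\frac1Q\sum_{j=1}^Q|\widehat U(j\xi)|\le1-\gamma$ for every character $\xi:\Gamma\to\T$ that is non-trivial on $G[q]$.

\begin{claim}
If \eqref{def} holds, then $U$ is $q$-good for some prime $q\mid n$.
\end{claim}

Suppose not, and for each $q$ choose a character $\xi_q$ for which the second condition fails. For independent samples $z,z'$ from $U$,
$$\E\,\frac1Q\sum_{j=1}^Q\cos\big(2\pi j\xi_q(z-z')\big)=\frac1Q\sum_{j=1}^Q|\widehat U(j\xi_q)|^2\ge1-2\gamma .$$
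The average over $j$ on the left is at most $1/2$ when $\|\xi_q(z-z')\|\ge1/Q$, so this event has probability at most $4\gamma$. Hence $U$ gives mass at least $1-\zeta$, where $\zeta=4c_1\eta^2$, to a translate of
$$B=\{z\in\Gamma:\|\xi_q(z)\|<1/Q\text{ for all primes }q\mid n\}.$$
If some $\xi_q$ has order greater than $Q$, then $|B|/|\Gamma|\le3/Q$. Otherwise $B=\bigcap_q\ker\xi_q$ is a subgroup containing no $G[q]$, and its index is at least $n$ by (F4). In both cases $|B|\le|\Gamma|/\Lambda$. Thus $\log|\Gamma|-H(U)\ge(1-\zeta)\log\Lambda-h(\zeta)$. For small $c_1$ this contradicts \eqref{def}, and the claim follows.

Let $U_i$ be the $n$-fibre of $Y_i$. By Markov's inequality it satisfies \eqref{def} with probability at least $\eta/2$. So we can fix a prime $q$ for which the number $R$ of $q$-good fibres has $\E R\ge\eta k/(2\omega)$.

Set $r=2+\lceil(\varrho\gamma)^{-1}\log(8\Lambda^4)\rceil$ and consider $r$ fixed $q$-good measures, say $U_1,\dots,U_r$. Write $f_i$ for the density of $U_i$ with respect to $u_\Gamma$, and put $v_i=f_i1_{\{f_i\le\Lambda^4\}}$. By \eqref{def} and the bound $x\log x\ge-1/e$, each $v_i$ has mass at least $1/2$. Also $\|v_i\|_2^2\le\Lambda^4$. With probability at least $1/4$ we have $\nu_1=\nu_2=1$, and then the density of $\sum_{i\le r}\nu_iU_i$, given the multipliers, dominates
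$$w=v_1*v_2*(\nu_3U_3)*\dots*(\nu_rU_r).$$
Let $\bar w$ be the average of $w$ over cosets of $G[q]$. Fourier inversion gives
$$\E\|w-\bar w\|_\infty\le(1-\varrho\gamma)^{r-2}\sum_\xi|\widehat{v_1}(\xi)\widehat{v_2}(\xi)|\le1/8 .$$
Now $w$ dominates the $G[q]$-invariant function $(\bar w-\|w-\bar w\|_\infty)_+$, whose expected mass is at least $1/4-1/8$. So $\sum_{i\le r}\nu_iU_i$ has an invariant part of expected mass at least $1/32$.

Condition on all the $nY_i$ and form $\lfloor R/r\rfloor$ disjoint blocks of $r$ good indices. The multipliers in different blocks are independent, and a convolution with one invariant factor is invariant. Hence the law of $\sum_i\nu_iY_i$ is $G[q]$-invariant apart from a part of mass
$$\theta\le\E(31/32)^{\lfloor R/r\rfloor}\le2\exp(-c_2\,\E R/r),$$
where $c_2>0$ is absolute and we used that $R$ is a sum of independent indicators. By (F1), $\Delta_q(W+\sum_i\nu_iY_i)\le\theta\Delta_q(W)$. Substituting the values of $r$ and $\E R$ completes the proof.
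\end{proof}

\section{Small densities}

We first prove the upper bound in Theorem~\ref{small}. The example is the box of Conlon and Lim~\cite{CL}, with side lengths chosen as reciprocals of binomial coefficients.

\begin{proof}[Proof of the upper bound in Theorem~\ref{small}]
Put $L=\log(1/\alpha)$. An interval gives $\ex(\lambda,\alpha)\le(|\lambda|+1)\alpha$, so we may assume that $|\lambda|+1\ge e^{\sqrt{2L}}$. Let $P_m=\prod_{i=0}^m\binom mi$. Then $P_{m+1}/P_m=(m+1)^m/m!$, which is $e^{m+O(\log m)}$ and is at most $e^{m+1}$. Take $m$ maximal with $P_m\le1/(2\alpha)$, so that $m=(1+o(1))\sqrt{2L}$. Choose $\theta\in[1/e,1]$ with $\theta^{m+1}=2\alpha P_m$, and set
$$w_i=\theta\binom mi^{-1},\qquad A=\{x\in\T:\lambda^ix\in[0,w_i]\text{ for }0\le i\le m\}.$$
Since $w_i\ge2^{-m}/e$, we have $1/|\lambda|=o(w_i/m)$. By (A), $\mu(A)=(2+o(1))\alpha$. Every $z\in A+\lambda A$ satisfies $\lambda^iz\in[0,w_i+w_{i+1}]$ for $i<m$. By (A) again,
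$$\mu(A+\lambda A)\le(1+o(1))\prod_{i<m}(w_i+w_{i+1})=(1+o(1))\frac{2\alpha}{\theta}\cdot\frac{(m+1)^m}{m!}=O(e^m\alpha).$$
Now apply Lemma~\ref{transfer}(i).
\end{proof}

The lower bound will follow from a statement about tori.

\begin{proposition}\label{main}
For $0<\eta<1/4$ there are $\lambda_0,L_0$ such that the following holds. Let $|\lambda|\ge\lambda_0$, and let $A\subset\T^d$ be compact with $\mu(A)=e^{-L}$, where $L\ge L_0$. If $K=\mu(A+\lambda A)/\mu(A)<|\lambda|+1$, then $\log K\ge(1-4\eta)\sqrt{2L}$.
\end{proposition}

We need three known results.

\begin{itemize}
\item \emph{Kneser's theorem} (see~\cite{TV}). If $S,S'$ are non-empty subsets of a finite abelian group and $\Gamma_0$ is the stabiliser of $S+S'$, then $|S+S'|\ge|S|+|S'|-|\Gamma_0|$.
\item \emph{Pl\"unnecke's inequality}~\cite{CGR}. If $A,B\subset\T^d$ are compact and $0<\mu(B+A)\le K\mu(B)$, then the $j$-fold sumset of $A$ has measure at most $K^j\mu(B)$.
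\item \emph{The Green--Manners--Tao theorem}~\cite[Proposition 1.3]{GMT}. There is an absolute $\eps_0>0$ such that, if $d(U,V)\le\eps_0$, then $d(U,u_{\Gamma_0})\le12\,d(U,V)$ for some finite subgroup $\Gamma_0$.
\end{itemize}

For a random variable $Y$ in $G$, with independent copy $Y'$, define
$$\kappa(Y)=D(Y)-D(Y+\lambda Y'),\qquad\kappa'(Y)=D(\lambda Y)-D(Y+\lambda Y').$$
These are non-negative, and $\kappa-\kappa'=\Delta_\lambda$. By (F1), neither increases when $Y$ is replaced by $nY$. For instance, $\kappa(Y)-\kappa(nY)=\Delta_n(Y)-\Delta_n(Y+\lambda Y')\ge0$.

Define also $g(Y)=\E\,d(U,U')$, where $U,U'$ are independent copies of the $\lambda$-fibre of $Y$. Let $V$ be an independent $\lambda$-fibre of $\lambda Y$. Conditioning reduces entropy, so $\Delta_\lambda(Y+\lambda Y')\le\log|G[\lambda]|-\E H(U+V)$. With the triangle inequality this gives the following form of the fibring inequality of~\cite{GMT}:
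\begin{equation}\label{budget}
g(Y)\le2\,\E\,d(U,-V)\le(\kappa+\kappa')(Y)-(\kappa+\kappa')(\lambda Y).
\end{equation}

\subsection{Kneser's theorem for couplings}
Independent sums lose too much to give the sharp constant, so we maximise entropy over couplings, as in~\cite{GMT,LN}. The next proof combines duality with the classical level-set proof of the Pr\'ekopa--Leindler inequality.

\begin{lemma}\label{couple}
Let $0<\eps\le1/4$, and let $U,V$ be probability measures on a finite abelian group. Suppose that $U(\Omega)\ge1-\eps$, and that
\begin{equation}\label{CD}
|S+S'|\ge(1-\eps)(|S|+|S'|)
\end{equation}
whenever $S\subset\Omega$, $U(S)\ge\eps$ and $S'\ne\emptyset$. Then for each $t\in[0,1]$ some coupling satisfies
$$H(U+V)\ge tH(U)+(1-t)H(V)+h(t)-4\eps-h(2\eps).$$
\end{lemma}

\begin{proof}
By \eqref{max} we may assume $0<t<1$. We have $H(Z)=\inf_w\E_{z\sim Z}[-\log w(z)]$, over strictly positive probability vectors $w$. By the minimax theorem it suffices to fix $w$ and bound from below the maximum over couplings of $\E[-\log w(x+y)]$, where $x\sim U$ and $y\sim V$. By linear programming duality, this maximum equals
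$$-t\,\E\log f_1(x)-(1-t)\,\E\log f_2(y)$$
for some positive functions satisfying $w(x+y)\ge f_1(x)^tf_2(y)^{1-t}$ everywhere. Jensen's inequality gives $\E\log(f_2/V)(y)\le\log\sum f_2$. It therefore suffices to show that
\begin{equation}\label{goal}
t\,\E\log(f_1/U)(x)+(1-t)\log{\textstyle\sum}f_2\le-h(t)+4\eps+h(2\eps).
\end{equation}

Let $0\le f\le f_1$ have maximum $s>0$, and let $s'=\max f_2$. Comparing level sets,
$$1={\textstyle\sum}w\ge s^ts'^{\,1-t}\int_0^1\big|\{f>us\}+\{f_2>us'\}\big|\,du .$$
First take $f=f_1$. The bound $|S+S'|\ge t|S|+(1-t)|S'|$ and the AM--GM inequality give $(\sum f_1)^t(\sum f_2)^{1-t}\le1$.

Next take $f=\min\{f_1,s\}1_\Omega$, where $s$ is maximal subject to $U(\Omega\cap\{f_1\ge s\})\ge\eps$. Now \eqref{CD} applies for every $u\in(0,1)$. Since $a+b\ge e^{h(t)}a^tb^{1-t}$, we get $(\sum f)^t(\sum f_2)^{1-t}\le e^{-h(t)}/(1-\eps)$.

Finally, $P=U(\{f\ne f_1\})\le2\eps$. Jensen's inequality on this set and on its complement gives
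$$\E\log(f_1/U)(x)\le(1-P)\log{\textstyle\sum}f+P\log{\textstyle\sum}f_1+h(P).$$
These three estimates imply \eqref{goal}.
\end{proof}

\begin{definition}
We call $Y$ \emph{$M$-soft} if $\Delta_n(Y)\le\min\{M,\frac12\log n\}$ for some $n\ge2$.
\end{definition}

\begin{lemma}\label{layer}
Given $\eps\in(0,1/4]$ and $R\ge1$, there are $M,C\ge1$ with the following property. Suppose that $Y$ is not $M$-soft, that $g(Y)\le R$, and that $\Delta_\lambda(Y)\le\log|\lambda|-C$. Then, with probability at least $1-2\eps$, the $\lambda$-fibre $U$ of $Y$ satisfies the hypothesis of Lemma~\ref{couple} for some $\Omega$.
\end{lemma}

\begin{proof}
Put $B=2(R+1)/\eps^2$ and $M=e^{2B}R/\eps^2+\log(1/\eps)$, and define $C$ by $\eps^2e^{C-B}=e^{2M}$. Write $\bar H=\E H(U)$, and let $U'$ be an independent copy of $U$.

Sample $z\sim U$ and $z'\sim U'$. Put $\iota=-\log U(z)$, $\iota'=-\log U'(z')$ and $Z=U-U'$. Given $U$ and $U'$,
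$$\E\,\frac{Z(z-z')}{\min\{U(z),U'(z')\}}\le\sum_{z,z'}Z(z-z')\big(U(z)+U'(z')\big)=2 .$$
By Jensen's inequality, $\E\max\{\iota,\iota'\}\le\bar H+R+\log2$. Hence $\E|\iota-\bar H|\le\E|\iota-\iota'|\le2(R+1)$. So with probability at least $1-\eps$, the set
$$\Omega=\{z:e^{-\bar H-B}\le U(z)\le e^{-\bar H+B}\}$$
has $U(\Omega)\ge1-\eps$. The functional $r(V)=\E[H(V-U')-H(U')]$ is concave and non-negative, and $\E\,r(U)=g(Y)$. So with probability at least $1-\eps$ we also have $r(U)\le R/\eps$. Fix $U$ with both properties.

Suppose that \eqref{CD} fails for $S,S'$. Since $|S+S'|\ge|S'|$, we get $|S'|\le(1-\eps)|S|/\eps$, and so $|S+S'|\le|S|/\eps$. By Kneser's theorem, the stabiliser of $S+S'$ has size at least $\eps|S|\ge\eps^2e^{\bar H-B}$. Its index in $G[\lambda]$ is therefore at most $\eps^{-2}e^{\Delta_\lambda(Y)+B}\le|\lambda|e^{-2M}$. By (F4) it contains $G[n]$ for a divisor $n\ge e^{2M}$ of $\lambda$. In particular $|S+G[n]|\le|S|/\eps$.

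We have $U\ge\eps e^{-2B}u_S$ pointwise, so $r(u_S)\le e^{2B}R/\eps^2$ by concavity. By (F3), \eqref{max} and \eqref{KV},
$$\Delta_n(Y)\le\E\big[H(u_S-U'+u_{G[n]})-H(U')\big]\le r(u_S)+H(u_S+u_{G[n]})-H(u_S)\le M .$$
Thus $Y$ is $M$-soft, a contradiction.
\end{proof}

\subsection{Rectification}
The next two lemmas produce the exact factor $|\lambda|+1$. The first iterates almost-periodicity, in the manner of Gleason's lemmas on escape norms.

\begin{lemma}\label{gleason}
Let $0<\sigma\le1/16$, $t\in\mathbb N$ and $k=\lfloor1/(8\sigma)\rfloor^t$. Suppose that $\kappa(Y)\le\ell$, $\kappa'(Y)\le\sigma^2/2$ and $D(Y)>(t+11)\ell$. Then there is a non-zero character $\xi:G\to\T$ such that $\xi(Y)$ lies in a fixed arc of length $4k^{-1/2}$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
Put $Y_j=\lambda^jY$, and let $\rho_j(y)$ be the total variation distance between $Y_j$ and $Y_j+y$. Each $\rho_j$ is symmetric and subadditive. Let $B_j=\{\rho_j\le1/2\}$.

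The quantity $\kappa'(Y_j)\le\sigma^2/2$ is the average, over $z\sim Y_j$, of the relative entropy of $z+Y_{j+1}$ with respect to the independent sum of $Y_j$ and $Y_{j+1}$. By Pinsker's inequality and the triangle inequality, there is a point $z_j$ with $\E\rho_{j+1}(Y_j-z_j)\le\sigma$.

If $y\in B_j$, the laws of $Y_j$ and $Y_j+y$ have a common part of mass at least $1/2$. Integrating $\rho_{j+1}(y)\le\rho_{j+1}(z-z_j)+\rho_{j+1}(z-y-z_j)$ over that part gives $\rho_{j+1}(y)\le4\sigma$. So any sum of $\lfloor1/(8\sigma)\rfloor$ elements of $B_j$ lies in $B_{j+1}$. Consequently any sum of $k$ elements of $B_1$ lies in $B_{t+1}$.

Let $Z=Y_{t+1}$ have density $f$, and put $u=\int\min\{f,1\}$. Since $\Delta_\lambda(Y_j)\le\kappa(Y_j)\le\ell$, we have $D(Z)>10\ell$. The law of $Z$ has a uniform part of mass $u$, so (F1) gives $\kappa(Z)\ge uD(Z)$. Hence $u\le1/10$, and $(\int\sqrt f)^2\le u(2-u)\le1/5$ by Cauchy--Schwarz.

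Let $W$ be $Y-z_0$ conditioned to lie in $B_1$, an event of probability at least $7/8$. For $y\in B_{t+1}$ we have $\int\sqrt{f(x)f(x+y)}\,dx\ge1/2$. Averaging this over sums $y$ of $k$ independent copies of $W$ gives
$$\sum_\xi\big|\widehat{\sqrt f}(\xi)\big|^2\,|\widehat W(\xi)|^k\ge1/2 .$$
The weights sum to $1$, and $\xi=0$ contributes at most $1/5$. So some $\xi\ne0$ has $|\widehat W(\xi)|\ge4^{-1/k}\ge1-2/k$. As $1-\cos2\pi x\ge8\|x\|^2$, there is $\theta$ with $\E\|\xi(W)-\theta\|^2\le1/(4k)$. Thus $\|\xi(W)-\theta\|\le2k^{-1/2}$ with probability at least $15/16$.
\end{proof}

\begin{lemma}\label{arc}
Let $n=|\lambda|\ge8$, let $A\subset G$ be compact, and let $\chi$ be a non-zero character. If $\mu(A\cap\chi^{-1}(I))\ge\frac34\mu(A)$ for a closed arc $I$ of length $r=n^{-6}$, then $\mu(A+\lambda A)\ge(n+1)\mu(A)$.
\end{lemma}

\begin{proof}
Suppose not. Let $\varphi(\theta)$ be the relative measure of $A$ in the coset $\chi^{-1}(\theta)$, and let $P=\chi(A)$. For $t>0$ the sets $E_t=\{\varphi\ge t\}$ are compact subsets of $P$, and
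\begin{equation}\label{levels}
\mu(A)=\int_0^1\mu(E_t)\,dt,\qquad\mu(A+\lambda A)\ge\int_0^1\mu(E_t+\lambda P)\,dt .
\end{equation}
Put $P_0=P\cap I$ and $w=\mu(P_0)$. We have $\frac34\mu(A)\le w\sup\varphi$ and $\mu(\lambda P)\sup\varphi\le\mu(A+\lambda A)$. Hence
$$\mu(\lambda P)<\tfrac43(n+1)w\le\tfrac32nw .$$
In particular, $P$ has measure less than $3w/2$ in each arc of length $1/n$.

By \eqref{levels}, we reach a contradiction if we show that $\mu(E+\lambda P)\ge(n+1)\mu(E)$ for all compact $E\subset P$. Split $E$ into \emph{clusters}, the classes of the equivalence relation generated by $\|x-y\|\le5n^2r$. For each cluster $C$ we find a set $F_C\subset\lambda P$, lying within distance $n^2r$ of $\lambda I$, with $\mu(C+F_C)\ge(n+1)\mu(C)$. This suffices, because the sets $C+F_C$ are then disjoint. Let $s$ be the largest number of points of $C$ at mutual distances greater than $nr$.

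Suppose that $s=1$, so that $C$ lies in an arc of length $nr$. If $\mu(C)\le w$, take $F_C=\lambda P_0$. Otherwise take $F_C=\lambda C$, which meets $\lambda P_0$ because $\mu(\lambda P)<2nw$. In both cases $\mu(F_C)\ge n\mu(C)$, and the one-dimensional Brunn--Minkowski inequality gives the required bound.

Suppose that $s\ge2$, and take $F_C=\lambda P_0$. Then $\mu(C+F_C)\ge snw$. The set $C$ is covered by $s$ arcs of length $2nr$, so its closed $\frac52n^2r$-neighbourhood is an arc of length at most $7sn^2r$. This arc is covered by $\lceil7s/n^3\rceil\le s/2$ arcs of length $1/n$. Hence $\mu(C)\le\frac34sw$, which is enough.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{main}]
Put $\ell=\sqrt{2L}$. We may assume that $\log K\le\ell$ and $0\in A$. Set
$$\sigma=e^{-100/\eta}/16,\qquad g_0=\min\{\sigma^2/54,\eps_0\},\qquad\lambda_0=1/g_0,\qquad R=4/\eta .$$
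Choose $\eps\le1/4$ with $6\eps+h(2\eps)\le\eta$, and let $M,C$ be given by Lemma~\ref{layer}. We take $L$ large in terms of $\eta$.

Let $X$ be uniform on $A$, so that $D(X)=L$ and $\kappa(X)\le\log K$. Let $Z=X+\sum_{j\le k}\nu_jX^{(j)}$, where the $X^{(j)}$ are copies of $X$, the $\nu_j$ are $(1/2,Q)$-multipliers with $Q=\lceil3e^{2M}\rceil$, and all are independent. Apply Lemma~\ref{mix} with $\Lambda=\min\{n,e^{2M}\}$ and both small parameters equal to $1/2$. It shows that we can fix $k=k(M)$ so that, whenever $NX$ is $M$-soft, some prime $q$ satisfies
\begin{equation}\label{soft}
\Delta_q(NZ)\le\tfrac12\Delta_q(NX).
\end{equation}

Define $N_0=1$, $N_{i+1}=n_iN_i$ and $X_i=N_iX$ as follows. If $X_i$ is $M$-soft, let $n_i$ be a prime given by \eqref{soft}, and call step $i$ \emph{soft}. Otherwise let $n_i=\lambda$, and call step $i$ \emph{hard}. Stop at the first index $T$ with $D(X_T)\le\eta L$, which exists by (F2). Then
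\begin{equation}\label{total}
\sum_{i<T}\Delta_{n_i}(X_i)\ge(1-\eta)L .
\end{equation}
Write $b_i=\Delta_\lambda(X_i)$, and note that $b_i\le\kappa(X_i)\le\log K\le\ell$.

\begin{claim}
Every hard step $i<T$ has $g(X_i)\ge g_0$.
\end{claim}

Suppose that $g(X_i)<g_0$, and let $U$ be the $\lambda$-fibre of $X_i$. Fix a value $U_0$ of $U$ with $\E\,d(U_0,U)<g_0$. The Green--Manners--Tao theorem and the triangle inequality give a subgroup $\Gamma_0\le G[\lambda]$ with $\E\,d(U,u_{\Gamma_0})\le13g_0$. By \eqref{max},
$$\E[H(U+u_{\Gamma_0})-H(U)]\le26g_0,\qquad\E H(U)\le\log|\Gamma_0|+26g_0 .$$
If $\Gamma_0$ contained $G[q]$ for a prime $q\mid\lambda$, then (F3) would give $\Delta_q(X_i)\le26g_0$, and the step would be soft. So by (F4) the index of $\Gamma_0$ is at least $|\lambda|$, whence $b_i\ge\log|\lambda|-26g_0$. It follows that $|\lambda|\le e^{\ell+1}$ and
$$\kappa'(X_i)=\kappa(X_i)-b_i\le\log(1+1/|\lambda|)+26g_0\le\sigma^2/2 .$$
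Since $D(X_i)>\eta\ell^2/2$, Lemma~\ref{gleason} applies to $X_i$ with $t=\lfloor\eta\ell/4\rfloor$. The resulting arc has length at most $4e^{-12\ell}\le|\lambda|^{-6}$. Lemma~\ref{arc}, with $\chi=N_i\xi$, now gives $K\ge|\lambda|+1$. This contradiction proves the claim.

\smallskip
Next we discard three kinds of steps from \eqref{total}.

\emph{Soft steps.} All the differences $\Delta_{n_i}(X_i)-\Delta_{n_i}(N_iZ)$ are non-negative, and by (F2) their sum is at most $D(X)-D(Z)$. The variable $Z$ lies in the $(kQ+1)$-fold sumset of $A$. We have $\mu(A)\le\mu(\lambda A)\le K\mu(A)$, so Pl\"unnecke's inequality with $B=\lambda A$ gives $D(X)-D(Z)\le(kQ+2)\ell$. By \eqref{soft}, the soft steps contribute $O_\eta(\ell)$.

\emph{Hard steps with $g(X_i)>R$.} By \eqref{budget} there are at most $2\ell/R$ of these, so they contribute at most $2\ell^2/R=\eta L$.

\emph{Hard steps with $b_i>\log|\lambda|-C$.} At such a step, $(\kappa+\kappa')(X_i)=2\kappa(X_i)-b_i$ lies between $\log|\lambda|-C$ and $\log|\lambda|+C+2$. By the claim and \eqref{budget}, there are at most $1+(2C+2)/g_0$ of these. They contribute $O_\eta(\ell)$.

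Let $J$ be the set of remaining steps, and let $m=|J|$. Then $\sum_{i\in J}b_i\ge(1-3\eta)L$, and Lemma~\ref{layer} applies to $X_i$ for every $i\in J$.

\smallskip
We now couple $X_i$ with a copy $Y_i$ of $\lambda X_i$, working backwards from $i=T$. Take $X_T$ and $Y_T$ independent. Given $(X_{i+1},Y_{i+1})$, let $U$ and $V$ be the corresponding $n_i$-fibres of $X_i$ and $\lambda X_i$. Couple them so as to maximise $H(U+V)$, taking the maximiser of least Euclidean norm to ensure measurability. This defines $(X_i,Y_i)$.

Put $\gamma_i=D(X_i)-D(X_i+Y_i)$. Then $\gamma_T=\kappa(X_T)\ge b_T$. Also $\gamma_0\le\log K$, because $X_0+Y_0\in A+\lambda A$. Conditioning reduces entropy, so
$$\gamma_i-\gamma_{i+1}\ge\E[H(U+V)-H(U)].$$
Moreover,
$$\E[H(V)-H(U)]=\Delta_{n_i}(X_i)-\Delta_{n_i}(\lambda X_i)=b_i-b_{i+1}.$$
Let $s_i=|J\cap[0,i]|/m$. When $i\in J$ and $U$ satisfies the hypothesis of Lemma~\ref{couple}, apply that lemma with $t=1-s_i$. In all other cases use \eqref{max}. By Lemma~\ref{layer} and the choice of $\eps$,
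$$\gamma_i-\gamma_{i+1}\ge s_i(b_i-b_{i+1})+1_{i\in J}\big(h(s_i)-\eta\big).$$
Summation by parts gives
$$\log K\ge\frac1m\sum_{i\in J}b_i+\sum_{j=1}^mh(j/m)-\eta m .$$
The function $h$ is unimodal, is at most $\log2$, and has $\int_0^1h=1/2$. So $\sum_jh(j/m)\ge m/2-1$, and
$$\log K\ge\frac{(1-3\eta)L}{m}+\frac{(1-2\eta)m}{2}-1\ge(1-3\eta)\sqrt{2L}-1\ge(1-4\eta)\sqrt{2L}.\qedhere$$
\end{proof}

The lower bound in Theorem~\ref{small} follows. For $|\lambda|\ge\lambda_0$, combine Proposition~\ref{main} with Lemma~\ref{transfer}(ii) and let $\zeta\to0$. For the finitely many other $\lambda$, use Theorem~\ref{FP}(ii).

\begin{proof}[Proof of Corollary~\ref{threshold}]
Fix $\eta\in(0,1/2)$ and let $|\lambda|$ be large. At density $\exp(-(\frac12-\eta)\log^2|\lambda|)$, the upper bound in Theorem~\ref{small} shows that the estimate in Theorem~\ref{FP}(ii) fails. For all $\alpha\le\exp(-(\frac12+\eta)\log^2|\lambda|)$, the lower bound gives $\ex(\lambda,\alpha)=(|\lambda|+1)\alpha$. So in a sequence of counterexamples in this range, the densities could have no positive limit point. They cannot tend to $0$ either, by Theorem~\ref{FP}(ii).
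\end{proof}

\section{Large densities}

Write $\tau=-\lambda$. A point $s$ lies outside $A+\lambda A$ exactly when no $x,y\in A$ satisfy $x=\tau y+s$. We are thus looking for large independent sets in a graph resembling a de Bruijn graph. Parity rules and odd cycles are the usual tools for such graphs and for shift graphs (see~\cite{TW,MN}), and we use both.

We begin with the construction. It replaces the Rokhlin tower of~\cite{FP} by the parity of the position of the least random label in a window, a selection rule known from winnowing~\cite{SWA}.

\begin{proposition}\label{construct}
As $n\to\infty$ through even integers, uniformly in $\lambda$, there is a finite union of intervals $A\subset\T$ with
$$\mu(A)\ge\frac12-\frac{1+o(1)}{2n}\qquad\text{and}\qquad1-\mu(A+\lambda A)\ge\min\{|\lambda|,n\}^{-(1+o(1))n}.$$
\end{proposition}

\begin{proof}
Let $r=\lceil14\log n\rceil$. Put $w=1/(n\log^3n)$ if $|\lambda|>n$, and $w=2^{-r}n^{-2}$ otherwise. Divide $\T$ into eight equal half-open arcs. Let $c(y)$ be the word listing the arcs that contain $y,\tau y,\dots,\tau^{r-1}y$. Call a word \emph{possible for $y$} if, for each $0\le i<r$, its $i$th arc is within distance $w$ of $\tau^iy$. Let $v(y)$ be the number of such words, and call $y$ \emph{unstable} if $v(y)>1$.

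We first check two estimates for uniform $y$. The first is
\begin{equation}\label{unstable}
\E\big[v(y)1_{v(y)>1}\big]=O\big(1/(n\log^2n)\big).
\end{equation}
Indeed, $v(y)=2^u$, where $u$ counts the $i<r$ for which $\tau^iy$ is within $w$ of an endpoint. If $|\lambda|\le n$, the expectation is at most $2^r\cdot16wr$. If $|\lambda|>n$, sum over the last such $i$ and use (A) for the earlier indices. This gives the bound $32wr(1+16w+8/|\lambda|)^r=O(wr)$. Both bounds imply \eqref{unstable}.

The second is that $c(y),c(\tau y),\dots,c(\tau^ny)$ are distinct with probability $1-O(n^{-2})$. Indeed, if $c(\tau^iy)=c(\tau^jy)$ with $i\ne j$, then the uniform point $y'=(\tau^i-\tau^j)y$ has $\|\tau^ay'\|\le1/8$ for all $a<r$. By (A), this has probability at most $(3/4)^r\le n^{-4}$.

Give the words independent uniform labels in $[0,1]$, and call a word \emph{small} if its label is at most $2(\log n)/n$. Let $\psi(y)$ be the least $j\in\{0,\dots,n-1\}$ minimising the label of $c(\tau^jy)$. Let $A$ be the set of $y$ such that:
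\begin{itemize}
\item[(i)] $\psi(y)$ is even and $\psi(\tau y)$ is odd;
\item[(ii)] $c(\tau^jy)$ is small for some $1\le j\le n$;
\item[(iii)] no unstable point $\tau^jy$ with $1\le j\le n$ has a small possible word.
\end{itemize}

Suppose that the $n+1$ words above are distinct. Then $\psi(y)$ is even with probability $1/2$. For $\psi(y)$ and $\psi(\tau y)$ both to be even, the least of the $n+1$ labels must be at position $0$, and given this, $\psi(\tau y)$ is even with probability $1/2$. So (i) has probability $1/2-1/(2n+2)$, while (ii) fails with probability at most $n^{-2}$. By \eqref{unstable}, (iii) fails with probability $O(1/(n\log n))$ over $y$ and the labels. Hence some labelling gives the stated bound on $\mu(A)$.

Let $S=\{s:\|\tau^is\|\le w\text{ for }0\le i<n+r\}$. Suppose that $y\in A$, $s\in S$ and $x=\tau y+s$. For $0\le j<n$, the word $c(\tau^jx)$ is possible for $\tau^{j+1}y$. By (iii), if either of $c(\tau^jx)$ and $c(\tau^{j+1}y)$ is small then they are equal. By (ii), $\psi(x)=\psi(\tau y)$, which is odd, so $x\notin A$. Therefore $S$ is disjoint from $A+\lambda A$.

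The set $S$ contains an interval of length $w|\lambda|^{-(n+r)}$. If $|\lambda|\ge1/w$, then (A) gives $\mu(S)\ge w^{n+r}$. So in all cases $\mu(S)\ge w\min\{|\lambda|,1/w\}^{-(n+r)}$, which gives the second bound.
\end{proof}

For the converse, we cover the torus almost evenly by random odd cycles.

\begin{proposition}\label{cycles}
Let $0<\eta<1/4$, and let $\eps$ be small in terms of $\eta$. Let $m$ be the largest odd integer not exceeding $(1-\eta)/(2\eps)$, and let $\Lambda=\min\{|\lambda|,m^{1-2\eta}\}$. If $A\subset\T^d$ is compact and $\mu(A)\ge1/2-\eps$, then $1-\mu(A+\lambda A)\le\Lambda^{-(1-2\eta)m}$.
\end{proposition}

\begin{proof}
Suppose not. Let $T$ be uniform on $S=G\setminus(A+\lambda A)$, so that $D(T)<(1-2\eta)m\log\Lambda$. Fix $s_0\in S$. For $s\in S$, both $A-s$ and $A-s_0$ avoid $\tau A$, which has measure at least $1/2-\eps$. Hence $\mu((A-s)\setminus(A-s_0))\le2\eps$, and so
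\begin{equation}\label{periods}
\mu\big((A-j(s-s_0))\setminus A\big)\le2\eps j\qquad(j=0,1,2,\dots).
\end{equation}

Put $\varrho=m^{\eta-1}$ and $Q=\lceil3\Lambda\rceil$. For $j\in\Z_m$, take copies $T_j$ of $T$ and $(\varrho,Q)$-multipliers $\nu_j$, all independent. Set
$$T_j^*=s_0+\nu_j(T_j-s_0),\qquad Z=\sum_{i=0}^{m-2}\tau^iT^*_{m-1-i}.$$
By convexity, $D(T_j^*)\le D(T)$.

\begin{claim}
The total variation distance from $Z$ to the uniform law is $o(1/m)$.
\end{claim}

For any $N\ge1$ we have $\sum_i\Delta_\lambda(N\lambda^iT)\le D(T)$. So at least $\eta m-2$ indices $i\in\{1,\dots,m-2\}$ satisfy $\Delta_\lambda(N\lambda^iT)\le(1-\eta)\log\Lambda$. Apply Lemma~\ref{mix} to the corresponding summands of $NZ$, with $W=NT^*_{m-1}$, and discard the other summands by (F1). We obtain a prime $q=q(N)$ with
$$\Delta_q(NZ)\le\theta\,\Delta_q(NT^*_{m-1}),\qquad\theta=2\exp\big(-c_\eta m^\eta/\log^3m\big),$$
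where $c_\eta>0$ depends only on $\eta$. Sum this along the sequence $N_0=1$, $N_{i+1}=q(N_i)N_i$. By (F2), $D(Z)\le\theta D(T)\le\theta m\log m$. Pinsker's inequality proves the claim.

Given the $T_j$ and $\nu_j$, choose $(x_j)_{j\in\Z_m}$ uniformly among the solutions of
$$x_{j+1}=\tau x_j+T_j^*\qquad(j\in\Z_m).$$
The solutions correspond to the finitely many roots $x_0$ of $(1-\tau^m)x_0=\tau^{m-1}T_0^*+Z$. By the claim, $x_0$ is within $o(1/m)$ of uniform, even after conditioning on $(T_0,\nu_0)$. The same is then true of $x'=\tau x_0+T_0$.

If $x_0\in A$ then $x'\notin A$, since $T_0\in S$. Also $x_1=x'+(\nu_0-1)(T_0-s_0)$. So \eqref{periods} gives
$$\PP(x_0\in A,\ x_1\in A)\le2\eps\varrho Q+o(1/m)=o(1/m).$$
As $m$ is odd, we always have
$$\#\{j:x_j\in A\}\le\frac{m-1}2+\#\{j:x_j,x_{j+1}\in A\}.$$
The construction is invariant under rotation of $\Z_m$. Taking expectations therefore gives $m\mu(A)\le(m-1)/2+o(1)$. Hence $\eps\ge(1-o(1))/(2m)$, contrary to the choice of $m$.
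\end{proof}

Theorem~\ref{large} now follows. For the lower bound on $1-\ex(\lambda,1/2-\eps)$, apply Proposition~\ref{construct} with a suitable even $n=(1+o(1))/(2\eps)$, and then Lemma~\ref{transfer}(i). For the upper bound, apply Lemma~\ref{transfer}(ii) and then Proposition~\ref{cycles} with $\eps+\zeta$ in place of $\eps$. Let $\zeta\to0$, and note that $\eta$ is arbitrary.

\section{Comments and further questions}

Our results give $\ex(\lambda,\alpha)$ exactly in the range of Corollary~\ref{threshold}, and asymptotically near $0$ and $1/2$. They do not give exact values at intermediate densities, so this part of the question in~\cite{FP} remains open, even for $\lambda=2$. Nor do they give the second-order term in Theorem~\ref{small}.

\begin{question}
Is $\ex(\lambda,\alpha)$ within an absolute constant factor of $\alpha\min\{|\lambda|+1,e^{\sqrt{2\log(1/\alpha)}}\}$ for all $|\lambda|\ge2$ and $\alpha<1/2$?
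\end{question}

We have treated only the coefficients $(1,\lambda)$. The qualitative statement in Theorem~\ref{FP}(i) extends to $\lambda_1A+\lambda_2A$, by the transference lemma of~\cite{FP} and the work of Avila and Candela~\cite{AC}. Its conjectured analogue for three or more summands is false~\cite{CL,LMPV}.

\begin{question}
For coprime $\lambda_1,\lambda_2$, do Theorems~\ref{large} and~\ref{small} hold for $\lambda_1A+\lambda_2A$, with $\max\{|\lambda_1|,|\lambda_2|\}$ in place of $|\lambda|$ in the first and $|\lambda_1|+|\lambda_2|$ in place of $|\lambda|+1$ in the second?
\end{question}

\end{document}
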